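# Robust Büchi control with punctual guards: a short proof via periodic runs

Claude

*Autonomous unpublished manuscript*

## Abstract

Barbot, Busatto-Gaston, Dima and Oualhadj studied timed Büchi games in which an adversary perturbs every delay except those leading to a punctual guard. They proved that the controller wins, for some perturbation amplitude, exactly when there is a robust accepting region lasso whose folded orbit graph is a cluster graph. They deduced that the problem is PSPACE-complete.

We give an elementary, self-contained proof through a third equivalent condition. It asks for an ultimately periodic accepting run that takes each non-punctual edge after a positive delay and with no clock at an integer value. The adversary forces such a run by keeping the play on a finite grid. The controller wins by using such a run as a timetable. An averaging argument relates these runs to cluster graphs.

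## 1. Introduction

### Previous results

Sankur, Bouyer, Markey and Reynier [9] proved that robust controller synthesis for timed automata with Büchi objectives is PSPACE-complete when every delay is perturbed; see also [8]. Their characterization uses the orbit graphs of Puri [7] and builds on Basset and Asarin [3]. Punctual guards such as $x=2$ cannot be used in that game.

Barbot, Busatto-Gaston, Dima and Oualhadj [2] allow punctual guards to be taken without perturbation. They prove the equivalence (a)⇔(c) of Theorem 1 below, and the PSPACE-completeness in Theorem 2. Theirs is the only proof we know of.

- Their proof of (c)⇒(a) cuts regions into *slices*. It shows that slices are zones, through a structure lemma for orbit graphs, and applies Puri's reachability theorem inside each slice. It then finds an invariant of the controllable predecessor operator, using shrunk difference bound matrices and lemmas adapted from [8].
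- Their proof of (a)⇒(c) imports from [8, 9] a quantitative decrease estimate for a Lyapunov function. It then uses a Ramsey argument to handle controllers that switch between cycles.

### What is new

The new contributions are condition (b) of Theorem 1, which concerns a single periodic run, and the proof through it.

- **(a)⇒(b)** is the pigeonhole principle. It yields an exact repetition of a configuration, so there is no drift to estimate and no switching between cycles to analyse.
- **(b)⇒(a)** is an explicit strategy in which timing errors are copied but never added. It needs no slices, zones or predecessor operators.
- **(b)⇔(c)** follows by averaging paths of the orbit graph. The game plays no part in it.

From the theory of timed automata we use only the basic properties of regions [1]. No result of [2, 3, 7, 8, 9] is assumed.

Several ingredients have precedents. The rounding in Lemma 3 is the digitization of Henzinger, Manna and Pnueli [5]. Viewing runs as convex combinations of corner paths, and studying runs that return to their starting valuation ("limit cycles"), go back to Puri [7]; see also [4]. Lemma 3 is a version of this principle with strictly positive weights, and we prove it in full. Accepting runs on a grid were studied by Krčál and Pelánek [6]. The adversary of [9] also steers away from region boundaries, though not onto a grid.

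## 2. Definitions and statement

We use the model of [2].

### Automata and the game

Let $X$ be a set of $n\ge1$ clocks, let $M$ be a positive integer, and let $V=[0,M)^X$ be the set of bounded valuations. We write $\nu+d$ for adding $d$ to every clock, and $\nu[R:=0]$ for resetting the clocks in $R$.

A *guard* is a conjunction of strict or non-strict comparisons of terms $x$ or $x-y$ with integers. A guard $g$ is *punctual* if $\nu\models g$ and $d>0$ imply $\nu+d\not\models g$.

A timed automaton has finitely many locations, an initial location $\ell_0$, a set $B$ of accepting locations, and finitely many edges $e=(\ell,g,R,\ell')$. An edge is punctual if its guard is. A *step* is a delay transition followed by an edge transition,
$$(\ell,\nu)\xrightarrow{d}(\ell,\nu+d)\xrightarrow{e}(\ell',(\nu+d)[R:=0]),$$
where $d\ge0$ and the *firing valuation* $\nu+d$ lies in $V$ and satisfies $g$. A *run* is a sequence of consecutive steps.

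For $\delta>0$, the game $\mathcal G_\delta$ starts at $(\ell_0,\mathbf 0)$. In each round Controller proposes a delay $d$ and an edge $e$.

- If $e$ is punctual, then $(d,e)$ must define a step, and that step is taken.
- Otherwise $d\ge\delta$ is required, and $(d',e)$ must define a step for every $d'\in[d-\delta,d+\delta]$. Perturbator chooses $d'$.

Controller *wins* if he has a strategy all of whose outcomes are infinite and visit $B$ infinitely often.

### Regions

A *region* is a class of valuations in $V$ that agree on the integer parts of the clocks, on which fractional parts are zero, and on the order of the fractional parts. Equivalently, they agree on all comparisons of terms $x$ and $x-y$ with integers.

A *region path* is a sequence of pairs of transitions
$$(\ell,r)\xrightarrow{\text{delay}}(\ell,r')\xrightarrow{e}(\ell',r'[R:=0]),$$
where $e=(\ell,g,R,\ell')$, every valuation of $r$ can reach $r'$ by a delay, and $r'$ satisfies $g$. Thus all our paths are well-formed in the sense of [2]. Every run follows a unique region path [1].

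A region is *punctual* if it contains no pair $\nu,\nu+d$ with $d>0$. A small positive delay stays in the region if no clock is an integer, and every positive delay leaves it otherwise. Hence:

**(R1)** A region is punctual if and only if some clock has a fixed integer value on it. A punctual edge can fire only in a punctual region.

Let $\nu\in r$ have distinct nonzero fractional parts $f_1<\dots<f_m$, and put $f_0=0$, $f_{m+1}=1$. For $0\le i\le m$, the *corner* $c_i$ of $r$ is obtained by rounding up the clocks with fractional part at least $f_{m+1-i}$ and rounding down the others. The corners depend only on $r$. They are affinely independent, because the vectors $c_i-c_{i-1}$ are nonzero and have disjoint supports. Moreover,
$$\nu=\sum_{i=0}^m(f_{m+1-i}-f_{m-i})\,c_i ,$$
and as $\nu$ ranges over $r$, these coefficients range over all positive vectors of sum 1. Together with the identity $\int_0^1\lfloor u+\theta\rfloor\,d\theta=u$, this gives two facts.

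**(R2)** The region $r$ consists exactly of the convex combinations of its corners with all weights positive. The weights $\lambda_c(\nu)$ of a valuation $\nu\in r$ are unique.

**(R3)** For $\nu\in r$ and $\theta\in[0,1)$, the vector $\lfloor\nu+\theta\rfloor$ is a corner of $r$. If $\theta$ is uniformly distributed, its mean is $\nu$.

### Corner paths and lassos

Let $\pi$ be a finite region path, with regions $r_0,\dots,r_h$ listed transition by transition. Call a tuple $(u_0,\dots,u_h)$ of vectors in $\mathbb R^X$ *consistent* if

- $u_j=u_{j-1}+d_j$ for some $d_j\ge0$ whenever transition $j$ is a delay, and
- $u_j=u_{j-1}[R:=0]$ whenever transition $j$ is an edge with reset set $R$.

The runs following $\pi$ are the consistent tuples with $u_j\in r_j$ for all $j$. A *corner path* of $\pi$ is a consistent tuple in which each $u_j$ is a corner of $r_j$. The corner paths are exactly the start-to-end paths of the orbit graph in [2].

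If $\pi$ is a cycle around $(\ell,r)$, its *folded orbit graph* is the following relation on the corners of $r$:
$$\Gamma(\pi)=\{(c,c'):\text{some corner path of }\pi\text{ goes from }c\text{ to }c'\}.$$
Thus $\Gamma(\pi^k)=\Gamma(\pi)^k$ under composition of relations. A *cluster graph* is a disjoint union of complete graphs with loops, that is, an equivalence relation.

A region path is *robust* if each of its non-punctual edges fires in a non-punctual region. A *winning lasso* $\pi_0\pi^\omega$ consists of a possibly empty region path $\pi_0$ from $(\ell_0,\{\mathbf 0\})$ to some $(\ell,r)$ with $\ell\in B$, and a nonempty cycle $\pi$ around $(\ell,r)$. It is *robustly iterable* if $\pi_0$ and $\pi$ are robust and $\Gamma(\pi)$ is a cluster graph.

We add one notion to those of [2].

**Definition.** A run is *clean* if, in each step with a non-punctual edge, the delay is positive and no clock of the firing valuation is an integer.

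**Theorem 1.** The following are equivalent.

- **(a)** Controller wins $\mathcal G_\delta$ for some $\delta>0$.
- **(b)** There are a configuration $(\ell,\nu)$ with $\ell\in B$, a clean run $\rho_0$ from $(\ell_0,\mathbf 0)$ to $(\ell,\nu)$, and a nonempty clean run $\rho$ from $(\ell,\nu)$ back to $(\ell,\nu)$.
- **(c)** There is a robustly iterable winning lasso.

**Theorem 2.** Deciding (a) is PSPACE-complete.

## 3. The grid: (a)⇒(b)

Suppose that Controller wins $\mathcal G_\delta$. Choose an integer $N>n$ with $(n+1)/N\le2\delta$.

Suppose Controller proposes a delay $d$ and a non-punctual edge at the valuation $\nu$. The interval $(d-\delta,d+\delta]$ contains $n+1$ consecutive multiples of $1/N$. They are positive, since $d\ge\delta$, and pairwise distinct modulo 1, since $N>n$. For each clock $x$, at most one such multiple $d'$ makes $\nu(x)+d'$ an integer. So Perturbator can choose one that makes no clock an integer. Let her always do so.

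Against Controller's winning strategy, the outcome is a clean run that visits $B$ infinitely often. We claim that all its valuations lie in $(\frac1N\mathbb Z)^X$. This holds initially, and is preserved by resets and by Perturbator's delays. A delay before a punctual edge brings some clock to an integer, by (R1). By induction, that delay is also a multiple of $1/N$, which proves the claim.

Since $V$ contains only finitely many grid points, some configuration with an accepting location occurs at the end of two different steps. Cutting the run there gives $\rho_0$ and $\rho$. ∎

## 4. The timetable: (b)⇒(a)

Let step $i\ge1$ of the run $\rho_0\rho^\omega$ have delay $d_i$, edge $e_i$ and firing valuation $\mu_i$. Its date is $t_i=d_1+\dots+d_i$, and $t_0=0$.

Let $a(i,x)$ be the last step strictly before $i$ that resets $x$, or $0$ if there is none. Then
$$\mu_i(x)=t_i-t_{a(i,x)},\qquad \mu_i(x)-\mu_i(y)=t_{a(i,y)}-t_{a(i,x)}.\tag{1}$$
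Put $W_0=\{0\}$ and $W_i=\{i\}\cup\{a(i,x):x\in X\}$. Note that $W_i\setminus\{i\}\subseteq W_{i-1}$.

By periodicity, $d_i$ and $\mu_i$ take finitely many values. By (1), the set
$$D=\{t_j-t_k : i\ge1,\ j,k\in W_i\}$$
is therefore finite. Choose $\delta>0$ such that $2\delta$ is smaller than every positive $d_i$, and smaller than the distance to $\mathbb Z$ of every non-integer element of $D$.

Controller plays the edges $e_1,e_2,\dots$ in order. Write $t_i+\varepsilon_i$ for the actual date of step $i$, with $\varepsilon_0=0$. He keeps every error $\varepsilon_i$ in $[-\delta,\delta]$ and maintains the invariant
$$j,k\in W_i\ \text{ and }\ t_j-t_k\in\mathbb Z\quad\Longrightarrow\quad\varepsilon_j=\varepsilon_k.\tag{2}$$
This holds for $i=0$. Assume it holds for $i-1$. Since $W_i\setminus\{i\}\subseteq W_{i-1}$, only pairs involving the new index $i$ need attention.

**If $e_i$ is non-punctual, Controller aims at the date $t_i$.** He proposes the delay $d_i-\varepsilon_{i-1}$. Cleanness gives $d_i>0$, so this delay exceeds $\delta$. Whatever Perturbator does, $|\varepsilon_i|\le\delta$. By cleanness and (1), no $j\in W_i\setminus\{i\}$ has $t_i-t_j\in\mathbb Z$. So (2) imposes no new condition.

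**If $e_i$ is punctual, Controller copies an earlier error.** By (R1) and (1), some $j\in W_i\setminus\{i\}$ has $t_i-t_j\in\mathbb Z$. By the invariant for $i-1$, all such $j$ have the same error. Controller proposes the delay $d_i+\varepsilon_j-\varepsilon_{i-1}$. It is not perturbed, so $\varepsilon_i=\varepsilon_j$ and (2) holds. This delay is positive if $d_i>0$. If $d_i=0$, then $t_{i-1}-t_j\in\mathbb Z$ with $i-1,j\in W_{i-1}$, so $\varepsilon_{i-1}=\varepsilon_j$ and the delay is zero.

**In both cases the move is legal.** The actual firing valuation is given by (1) with the actual dates. For $j,k\in W_i$, the difference $t_j-t_k$ changes by $\varepsilon_j-\varepsilon_k$. If the difference is an integer, it is unchanged, by (2). Otherwise it moves by at most $2\delta$, so it stays strictly between the same consecutive integers. Hence, for every perturbation, the actual firing valuation lies in the region of $\mu_i$. In particular it lies in $V$ and satisfies the guard of $e_i$.

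Every outcome thus takes the same edges as $\rho_0\rho^\omega$, and visits $B$ infinitely often. ∎

## 5. Averaging: (b)⇔(c)

A *positive average* for a finite region path $\pi$ is a tuple $\sum_p w_p\,p$, where $p$ ranges over **all** corner paths of $\pi$, every $w_p>0$, and $\sum_p w_p=1$.

**Lemma 3.** Let $\pi$ be a finite robust path with regions $r_0,\dots,r_h$. The clean runs following $\pi$ are exactly the positive averages for $\pi$. Moreover, each corner of each $r_j$ is the $j$-th entry of some corner path.

*Proof.* Throughout, we use that the equations defining consistency are linear, and that each delay is a linear function of the tuple.

*Step 1: every run $u=(u_0,\dots,u_h)$ following $\pi$ is a convex combination of corner paths.*

Let $\tau_j$ be the time elapsed up to $u_j$. For $\theta\in[0,1)$, let $\theta_j$ be the fractional part of $\theta-\tau_j$, and put $p_j=\lfloor u_j+\theta_j\rfloor$. By (R3), $p_j$ is a corner of $r_j$.

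At an edge transition, $\theta_j=\theta_{j-1}$, so $p_j=p_{j-1}[R:=0]$. At a delay $d$, the number $k=d+\theta_j-\theta_{j-1}$ is an integer greater than $-1$, and $p_j=p_{j-1}+k$. So $p=(p_0,\dots,p_h)$ is a corner path. If $\theta$ is uniform, then so is each $\theta_j$, and the mean of $p$ is $u$ by (R3).

*Step 2: every positive average is a clean run following $\pi$.*

First, some clean run follows $\pi$. Start anywhere in $r_0$ and follow $\pi$ step by step. Before a non-punctual edge, the delay ends in a non-punctual region, by robustness. There no clock is an integer, and the delay can be lengthened slightly so that it is positive.

Apply Step 1 to this run. By (R2), each corner of each $r_j$ occurs at position $j$ of some corner path, which is the last claim of the lemma. Also, each delay preceding a non-punctual edge is positive on some corner path.

Now take any positive average. It is consistent. Its $j$-th entry gives positive weight to every corner of $r_j$, and so lies in $r_j$. Its delays before non-punctual edges are positive. Since $\pi$ is robust, it is a clean run.

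*Step 3: every clean run $u$ following $\pi$ is a positive average.*

Let $b$ be the uniform average of all corner paths. We claim that $u'=u+\eta(u-b)$ is a run following $\pi$ for small $\eta>0$.

The tuple $u'$ satisfies the linear equations. For small $\eta$, its entries stay in their regions by (R2), and the positive delays of $u$ stay positive. A zero delay of $u$ precedes a punctual edge, so it leads from a punctual region to itself. Some clock has the same value at all corners of that region. This delay is therefore zero on every corner path, and hence in $u'$. This proves the claim.

By Step 1, $u'$ is a convex combination of corner paths. So $u=(u'+\eta b)/(1+\eta)$ is a positive average. ∎

### Proof of (c)⇒(b)

Let $\pi_0\pi^\omega$ be a robustly iterable winning lasso around $(\ell,r)$, and put $\Gamma=\Gamma(\pi)$. Give each pair $(c,c')\in\Gamma$ the weight $1/|\Gamma|$, shared equally among the corner paths from $c$ to $c'$. By Lemma 3, the resulting average is a clean run $\rho$ following $\pi$. It goes from
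$$\frac1{|\Gamma|}\sum_{(c,c')\in\Gamma}c\qquad\text{to}\qquad\frac1{|\Gamma|}\sum_{(c,c')\in\Gamma}c'.$$
Since $\Gamma$ is symmetric, these are the same valuation $\nu\in r$.

If $\pi_0$ is empty, then $\nu=\mathbf 0$ and we take $\rho_0$ empty. Otherwise, by Lemma 3, each corner $c$ of $r$ ends some corner path of $\pi_0$. Share the weight $\lambda_c(\nu)>0$ equally among the corner paths ending at $c$. The resulting positive average is a clean run $\rho_0$ from $(\ell_0,\mathbf 0)$ to $(\ell,\nu)$. ∎

### Proof of (b)⇒(c)

Let $\pi_0$ and $\pi$ be the region paths followed by $\rho_0$ and $\rho$. They are robust, by cleanness and (R1). Put $\Gamma=\Gamma(\pi)$.

By Lemma 3, $\rho$ is a positive average. Give each arc $(c,c')\in\Gamma$ the total weight of the corner paths from $c$ to $c'$, which is positive. The run $\rho$ starts and ends at $\nu$. By uniqueness in (R2), the total weight leaving a corner $c$ and the total weight entering it both equal $\lambda_c(\nu)>0$.

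It follows that every arc $(c,c')$ lies on a cycle. Indeed, no weight leaves the set of corners reachable from $c'$. So no weight enters this set either, and it must contain $c$.

The relations on a finite set form a finite semigroup, so some power $E=\Gamma^k$ with $k\ge1$ satisfies $E^2=E$. We check that $E$ is an equivalence relation.

- It is transitive, since $E^2=E$.
- It is symmetric. A walk of length $k$ in $\Gamma$ from $c$ to $c'$ extends to a closed walk, because each of its arcs lies on a cycle. Traverse this closed walk $2k$ times and delete the first $k$ arcs. What remains leads from $c'$ to $c$, and its length is a positive multiple of $k$. So $(c',c)\in E$.
- It is reflexive. Every corner has a successor in $\Gamma$, hence in $E$, and we apply symmetry and transitivity.

Thus $\Gamma(\pi^k)=E$ is a cluster graph, and $\pi_0(\pi^k)^\omega$ is a robustly iterable winning lasso. This completes the proof of Theorem 1. ∎

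## 6. Proof of Theorem 2

Both arguments here are standard. We include them for completeness.

**Membership.** As in [2, 9], we test (c) nondeterministically. Guess a robust path to some $(\ell,r)$ with $\ell\in B$, one step at a time. Then guess a nonempty robust cycle around $(\ell,r)$ in the same way. Store only $(\ell,r)$, the current location and region, and the relation recording which corners of $r$ are joined by a corner path to which corners of the current region. Accept if, on a return to $(\ell,r)$, this relation is an equivalence relation.

Regions have descriptions of polynomial size, and the relation takes at most $(n+1)^2$ bits. Checking a region transition, or whether a guard is punctual, amounts to testing the feasibility of a system of linear inequalities of polynomial size. So the problem lies in NPSPACE, which equals PSPACE by Savitch's theorem.

**Hardness.** We encode a space-bounded machine, in the manner of [1]. It is PSPACE-hard to decide whether a deterministic Turing machine, confined to a given binary tape of $m$ cells, accepts.

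Use clocks $z,x_1,\dots,x_m$ and the bound $M=3$. The location stores the machine's state and head position. Each machine step is simulated by a round. Between rounds, $z=0$ and $x_i\in\{0,1\}$ is the content of cell $i$.

A round first reads the bit $b$ in the scanned cell $s$, using the guard $z=0\wedge x_s=b$. It then makes two passes over the cells, with one step per cell in each pass. All guards of the first pass include $z=1$, and all guards of the second include $z=2$.

- To preserve cell $i$, in each pass reset $x_i$ exactly when $x_i=2$.
- To write cell $i$, reset $x_i$ in the first pass, and reset it in the second pass exactly when the new bit is 0.

Finally, $z$ is reset under the guard $z=2$. An initial round writes the input to all cells. The accepting machine state leads to the only location in $B$, which has a loop with guard $z=0$.

The automaton has polynomial size. Every guard is punctual, so Perturbator never acts. Hence Controller wins if and only if the machine accepts. ∎
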